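\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\cCAlg}{\operatorname{cCAlg}}
\newcommand{\cIdem}{\operatorname{cIdem}}
\newcommand{\Idem}{\operatorname{Idem}}
\newcommand{\Fun}{\operatorname{Fun}}
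\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PShv}{\operatorname{PShv}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\X}{\mathord{-}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Cat}[1]{\mathsf{#1}}

\title{A short proof of the sheaves--spectrum adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aoki proved that the functor sending a locale to its
  \(\infty\)-category of sheaves, regarded as a presentably symmetric
  monoidal \(\infty\)-category, has a right adjoint, the smashing spectrum.
  This paper gives a shorter proof, covering both the unstable and the
  stable case.
  Passing to cocommutative coalgebras turns the tensor product into a
  cartesian product and the opens of the smashing spectrum into
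  subterminal objects.
  The frame structure, its functoriality, and the sheaf condition then all
  follow from the fact that a product-preserving functor sends sieves to
  subterminal objects.
  Smallness is proved by a direct lifting argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Smashing spectra and sheaves}

Balmer--Favi~\cite{BF} described the smashing localizations of a tensor
triangulated category by means of idempotent objects.
Balmer--Krause--Stevenson~\cite{BKS} showed that in the rigid compactly
generated case these form a \emph{frame}, i.e., a poset with all joins in
which finite meets distribute over joins.
Clausen--Scholze~\cite[Lectures~V and~VII]{CS} obtained such a frame for any
cocomplete closed stable symmetric monoidal \(\infty\)-category and used the
associated locale, the \emph{smashing spectrum}, in their approach to complex
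geometry.
Aoki~\cite{Aoki} then found its universal property: it is right adjoint to
taking sheaves.
He also showed that stability can be dropped if idempotent algebras are
replaced by idempotent coalgebras.

The proof in~\cite[Section~3]{Aoki} has five parts.
Finite joins and directed joins are constructed by separate computations.
Smallness is deduced from the theorem on limits of accessible
\(\infty\)-categories.
The sheaf condition on a locale is reduced to empty, binary, and directed
covers by cofinality arguments and an induction.
An auxiliary adjunction for semilattices is built from monoidal structures
on overcategories.
Finally, these are assembled using Day convolution and monoidal localization.
The later papers known to us that use the adjunction,
e.g.,~\cite{BV,Lehner,Liang}, quote it from~\cite{Aoki}.

However, sheaves are defined by inverting covering sieves, and this
definition treats all covers alike.
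This suggests the following:

\begin{question}
  Can the adjunction be read off directly from the covering sieves?
\end{question}

We show that it can.

\subsection{Results}

We reprove the following two theorems of~\cite{Aoki}.
The first is the stable form:

\begin{Theorem}[Aoki]\label{stable}
  The functor
  \(\Shv(\X;\Cat{Sp})\colon\Cat{Loc}^{\op}\to\CAlg(\Cat{Pr}_{\st})\)
  has a right adjoint, which sends~\(\cat{C}\) to the locale whose opens are
  the equivalence classes of idempotent algebras in~\(\cat{C}\).
\end{Theorem}

It is a formal consequence of the main theorem:

\begin{Theorem}[Aoki]\label{main}
  The functor
  \(({\Shv(\X)},{\times})\colon\Cat{Loc}^{\op}\to\CAlg(\Cat{Pr})\)
  has a right adjoint, which sends~\(\cat{C}\) to the locale whose opens are
  the equivalence classes of idempotent coalgebras in~\(\cat{C}\).
  These opens can also be described as the smashing colocalizations
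  of~\(\cat{C}\).
\end{Theorem}

The idea is as follows.
As \(\Shv(X)\) is cartesian, a symmetric monoidal functor
\(\Shv(X)\to\cat{C}\) is the same as a product-preserving functor
\(\Shv(X)\to\cCAlg(\cat{C})\).
After this step no monoidal coherence data remain.
Idempotent coalgebras are the subterminal objects of \(\cCAlg(\cat{C})\), and
sieves are subterminal presheaves.
So a functor preserving colimits and finite products sends a sieve to an
idempotent coalgebra, which can only be the join of the images of its
members (Lemma~\ref{sieve}).
This constructs all joins at once, proves distributivity, and identifies the
sheaf condition with the preservation of joins.

\begin{remark}
  Of the five parts listed above, the first and third are replaced by
  Lemma~\ref{sieve}, the second by Proposition~\ref{small}, and the last two
  by Corollary~\ref{fox}.
  We use no result of~\cite{Aoki}.
  Our inputs are general facts from~\cite{HTT,HA}, stated where they are used.
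  The longer route of~\cite{Aoki} does give something that ours does not:
  it yields distributive lattices or preframes when only finite or only
  filtered colimits exist.
  Those variants are not part of the theorems above.
\end{remark}

\begin{remark}
  The ingredients have the following origins.
  The universal property of cocommutative coalgebras is due to
  Fox~\cite{Fox}; for \(\infty\)-categories it follows from work of
  Lurie~\cite{HA} and is discussed by Berman~\cite[Section~3.2]{Berman}.
  The closest earlier work besides~\cite{Aoki} is that of
  Liang--Zou~\cite{LZ}, who identify Aoki's frame with the Zariski frame of
  \(\cCAlg(\cat{C})\).
  This amounts to the description by subterminal objects from which we start.
  For ordinary monoidal categories, joins computed as colimits of families
  closed under tensor product appear in the work of
  Enrique~Moliner--Heunen--Tull~\cite{EHT}; see also~\cite{BH}.
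  Our use of sieves follows the classical construction of the localic
  reflection of a topos (cf.~\cite[Section~6.4.5]{HTT}), and extension to
  presheaves is also used in~\cite{Aoki}.
  Proposition~\ref{small} is modeled on Krause's theorem~\cite{Krause} that a
  smashing subcategory is determined by an ideal of morphisms between compact
  objects.
  What this paper adds is the resulting proof of the adjunction.
\end{remark}

\subsection{Organization of this paper}

Section~\ref{s:coalg} recalls the facts on coalgebras that we need and
compares the descriptions of the opens.
Section~\ref{s:adj} contains the proofs of Theorems~\ref{stable}
and~\ref{main}.

\subsection*{Conventions}

The \(\infty\)-category of presentable \(\infty\)-categories and
colimit-preserving functors is denoted by~\(\Cat{Pr}\), and its full
subcategory of stable ones by~\(\Cat{Pr}_{\st}\).
Thus a morphism in \(\CAlg(\Cat{Pr})\) is a symmetric monoidal functor with
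the property of preserving colimits.
We write \(\Cat{S}\) for the \(\infty\)-category of spaces and
\(\Cat{Frm}=\Cat{Loc}^{\op}\) for the category of small frames and maps
preserving joins and finite meets.
Colimits are small, and finite products and meets include the empty ones.
An \(\infty\)-category whose mapping spaces are all empty or contractible is
identified with its poset of equivalence classes.

\section{Idempotent coalgebras as subterminal objects}\label{s:coalg}

This section consists of standard material.
In Section~\ref{ss:fox}, we recall how coalgebras turn tensor products into
cartesian products.
In Section~\ref{ss:sub}, we define the poset \(\cIdem(\cat{C})\).
Section~\ref{ss:other} matches it with the other descriptions in the theorems
and is not needed for constructing the adjunction.

\subsection{Cocommutative coalgebras}\label{ss:fox}

For a symmetric monoidal \(\infty\)-category~\(\cat{C}\), we put
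\(\cCAlg(\cat{C})=\CAlg(\cat{C}^{\op})^{\op}\) and call its objects
\emph{coalgebras}.
We use the duals of the following facts on commutative algebras:

\begin{proposition}[Lurie]\label{lurie}
  Let \(\cat{C}\) be a symmetric monoidal \(\infty\)-category.
  \begin{enumerate}
    \item\label{i:prod}
      The \(\infty\)-category \(\cCAlg(\cat{C})\) has finite products.
      The forgetful functor to~\(\cat{C}\) is conservative, and is symmetric
      monoidal for the cartesian structure on its source.
      It sends the diagonal of a coalgebra to the comultiplication, and the
      morphism to the final object to the counit
      \cite[Lemma~3.2.2.6 and Proposition~3.2.4.7]{HA}.
    \item\label{i:colim}
      If \(\cat{C}\) has colimits, then so does \(\cCAlg(\cat{C})\), and the
      forgetful functor preserves and reflects them
      \cite[Corollary~3.2.2.5]{HA}.
    \item\label{i:oplax}
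      Let \(\cat{A}\) be a cartesian symmetric monoidal \(\infty\)-category.
      The forgetful functor \(\cCAlg(\cat{A})\to\cat{A}\) is an equivalence;
      write~\(\delta\) for its inverse.
      Then \(G\mapsto\widetilde{G}=\cCAlg(G)\circ\delta\) is an equivalence
      from the space of oplax symmetric monoidal functors
      \(\cat{A}\to\cat{C}\) to the space of all functors
      \(\cat{A}\to\cCAlg(\cat{C})\)
      \cite[Corollary~2.4.3.10 and Theorem~2.4.3.18]{HA}.
  \end{enumerate}
\end{proposition}

\begin{corollary}[Fox's theorem]\label{fox}
  Under the equivalence of~\eqref{i:oplax}, symmetric monoidal functors
  \(\cat{A}\to\cat{C}\) correspond to functors \(\cat{A}\to\cCAlg(\cat{C})\)
  preserving finite products.
\end{corollary}

\begin{proof}
  Let \(\mu_{A,B}\colon G(A\times B)\to G(A)\otimes G(B)\) be the oplax
  structure morphism.
  By~\eqref{i:prod}, the comparison morphism
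  \(\widetilde{G}(A\times B)\to\widetilde{G}(A)\times\widetilde{G}(B)\)
  has underlying morphism
  \[
    \bigl(G(\mathrm{pr}_1)\otimes G(\mathrm{pr}_2)\bigr)
    \circ\mu_{A\times B,A\times B}\circ G(\Delta)
    \simeq
    \mu_{A,B}\circ G\bigl((\mathrm{pr}_1\times\mathrm{pr}_2)\circ\Delta\bigr)
    \simeq\mu_{A,B}.
  \]
  Likewise, \(\widetilde{G}({*})\to{*}\) has the structure morphism
  \(G({*})\to\unit\) as its underlying morphism.
  The claim follows since the forgetful functor is conservative.
\end{proof}

\subsection{Subterminal objects}\label{ss:sub}

Let \(\cat{E}\) be an \(\infty\)-category with finite products.
An object~\(U\) is \emph{subterminal} if every space \(\Map(A,U)\) is empty or
contractible, or equivalently, if the diagonal \(U\to U\times U\) is an
equivalence.
The subterminal objects span a possibly large poset
\(\Sub(\cat{E})\subset\cat{E}\), whose finite meets are the finite products.
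In it, \(U\leq V\) holds if and only if the projection \(V\times U\to U\) is
an equivalence.
A functor preserving finite products preserves subterminal objects.

\begin{definition}
  A coalgebra in~\(\cat{C}\) is \emph{idempotent} if its comultiplication is
  an equivalence.
  By Proposition~\ref{lurie}\,\eqref{i:prod}, the idempotent coalgebras form
  the poset
  \[
    \cIdem(\cat{C})=\Sub(\cCAlg(\cat{C})).
  \]
\end{definition}

If \(U\) and~\(V\) are idempotent coalgebras and \(v\colon V\to\unit\) is the
counit, the description of the order above reads
\begin{equation}\label{e:order}
  U\leq V
  \iff
  v\otimes U\colon V\otimes U\to U\text{ is an equivalence.}
\end{equation}

\subsection{Smashing colocalizations and the stable case}\label{ss:other}

Call \(u\colon U\to\unit\) \emph{coidempotent} if \(U\otimes u\) is an
equivalence.
By the dual of~\cite[Proposition~4.8.2.9]{HA}, taking the counit identifies
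\(\cIdem(\cat{C})\) with the full subcategory of~\(\cat{C}_{/\unit}\) spanned
by such morphisms.
By the dual of~\cite[Proposition~4.8.2.4]{HA}, \(u\) is coidempotent if and
only if \(u\otimes\X\) exhibits \(U\otimes\X\) as a colocalization.
A colocalization~\(T\) is \emph{smashing} if \(T\simeq T(\unit)\otimes\X\).

\begin{proposition}\label{coloc}
  The assignment \(U\mapsto U\otimes\X\) identifies \(\cIdem(\cat{C})\) with
  the poset of smashing colocalizations, ordered by inclusion of their
  essential images.
\end{proposition}

\begin{proof}
  By~\eqref{e:order}, \(U\leq V\) means that \(U\) lies in the essential image
  of \(V\otimes\X\), which is the case exactly when every \(U\otimes A\) does.
  So we have an order embedding.
  If \(\epsilon\colon T\to\id\) is a smashing colocalization, then
  \(T(\unit)\otimes\epsilon_{\unit}\simeq T(\epsilon_{\unit})\) is an
  equivalence, so \(\epsilon_{\unit}\) is coidempotent.
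  The associated colocalization has the same essential image as~\(T\), and
  hence is equivalent to it.
\end{proof}

Dually, the poset \(\Idem(\cat{C})\) of idempotent algebras is the full
subcategory of~\(\cat{C}_{\unit/}\) spanned by those \(e\colon\unit\to E\)
for which \(e\otimes E\) is an equivalence.

\begin{proposition}[{cf.~\cite{BF}}]\label{cofib}
  For \(\cat{C}\in\CAlg(\Cat{Pr}_{\st})\), taking cofibers gives a natural
  isomorphism \(\cIdem(\cat{C})\simeq\Idem(\cat{C})\).
\end{proposition}

\begin{proof}
  Taking cofibers is an equivalence
  \(\cat{C}_{/\unit}\simeq\cat{C}_{\unit/}\).
  For a cofiber sequence \(U\xrightarrow{u}\unit\xrightarrow{e}E\), the object
  \(U\otimes E\) is both the cofiber of \(U\otimes u\) and the fiber of
  \(e\otimes E\).
\end{proof}

\section{The adjunction}\label{s:adj}

We prove the lemma on sieves in Section~\ref{ss:sieve} and the smallness of
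\(\cIdem(\cat{C})\) in Section~\ref{ss:small}.
The theorems are deduced in Section~\ref{ss:proof}.

\subsection{Sieves and joins}\label{ss:sieve}

\begin{definition}
  We call a locally small \(\infty\)-category \emph{distributive} if it has
  colimits and finite products, and the binary product preserves colimits in
  each variable.
\end{definition}

\begin{example}\label{dist}
  For \(\cat{C}\in\CAlg(\Cat{Pr})\), the \(\infty\)-category
  \(\cCAlg(\cat{C})\) is distributive by
  Proposition~\ref{lurie}\,\eqref{i:prod} and~\eqref{i:colim}.
  For the same reason, \(\cCAlg(G)\) preserves colimits and finite products
  for any morphism~\(G\) in \(\CAlg(\Cat{Pr})\).
\end{example}

Let \(P\) be a small poset and \(h\colon P\to\PShv(P)\) its Yoneda embedding.
If \(\cat{E}\) has colimits, restriction along~\(h\) is an equivalence from
colimit-preserving functors \(\PShv(P)\to\cat{E}\) to functors
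\(P\to\cat{E}\) \cite[Theorem~5.1.5.6]{HTT}.
We write \(f\mapsto f_!\) for its inverse.
For a subset \(S\subset P\), let \(h_S\) be the sieve generated by~\(S\),
i.e., the presheaf with value~\(*\) on the downward closure
\({\downarrow}S\) and with value~\(\emptyset\) elsewhere.

\begin{lemma}\label{sieve}
  Let \(\cat{E}\) be distributive, \(P\) a small poset with finite meets, and
  \(f\colon P\to\Sub(\cat{E})\) a map preserving finite meets.
  Then \(f_!\colon\PShv(P)\to\cat{E}\) preserves finite products.
  Moreover, for every \(S\subset P\), the object \(f_!(h_S)\) is subterminal
  and is the join of \(f(S)\) in \(\Sub(\cat{E})\).
\end{lemma}

\begin{proof}
  The final presheaf is represented by the top element, so \(f_!\) preserves
  it.
  The natural morphism \(f_!(A\times B)\to f_!(A)\times f_!(B)\) is an
  equivalence for representable \(A\) and~\(B\).
  Both sides preserve colimits in each variable, so it is always an
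  equivalence.

  Since \(h_S\) is subterminal, it follows that \(f_!(h_S)\) is subterminal.
  Writing \(h_S\) as the colimit of the representables over it, we obtain
  \[
    \Map(f_!(h_S),W)\simeq\varprojlim_{p\in{\downarrow}S}\Map(f(p),W).
  \]
  For subterminal~\(W\), this space is nonempty if and only if \(f(s)\leq W\)
  for all \(s\in S\).
\end{proof}

\begin{corollary}\label{frame}
  If \(\cat{E}\) is distributive and \(\Sub(\cat{E})\) is small, then
  \(\Sub(\cat{E})\) is a frame.
  A functor \(G\colon\cat{E}\to\cat{E}'\) between two such
  \(\infty\)-categories that preserves colimits and finite products induces a
  morphism of frames.
\end{corollary}

\begin{proof}
  Apply Lemma~\ref{sieve} to \(P=\Sub(\cat{E})\) and \(f=\id\).
  Every subset~\(S\) then has a join, namely \(f_!(h_S)\).
  The distributive law is obtained by applying~\(f_!\) to
  \(h_V\times h_S\simeq h_{\{V\wedge U\mid U\in S\}}\).
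  The induced map \(g\colon P\to\Sub(\cat{E}')\) preserves finite meets, and
  \(G\circ f_!\simeq g_!\).
  So the lemma for~\(g\) gives \(g(\bigvee S)=g_!(h_S)=\bigvee g(S)\).
\end{proof}

\subsection{Smallness}\label{ss:small}

Let \(\cat{C}\in\CAlg(\Cat{Pr})\), and choose a regular cardinal~\(\kappa\)
such that \(\cat{C}\) is \(\kappa\)-accessible.
The objects \(K\to\unit\) of~\(\cat{C}_{/\unit}\) with \(K\)
\(\kappa\)-compact form a small set up to equivalence.
For \(U\in\cIdem(\cat{C})\), let \(I(U)\) be the subset of those that factor
through the counit \(u\colon U\to\unit\).

\begin{proposition}\label{small}
  If \(I(U)\subset I(V)\), then \(U\leq V\).
  In particular, \(I\) is injective and \(\cIdem(\cat{C})\) is small.
\end{proposition}

\begin{proof}
  By~\eqref{e:order}, we must show that
  \(p=v\otimes U\colon V\otimes U\to U\) is an equivalence.
  We view~\(p\) as an object of \(\Fun(\Delta^1,\cat{C})\).
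  Since \(V\otimes v\) is an equivalence, so is the arrow \(V\otimes p\).
  Since \(u\otimes U\) is an equivalence, \(u\otimes p\colon U\otimes p\to p\)
  is an equivalence between arrows.

  Write \(U\) as a \(\kappa\)-filtered colimit of \(\kappa\)-compact
  objects~\(K_i\).
  Then \(p\simeq\varinjlim_i K_i\otimes p\).
  By assumption, each \(K_i\to U\to\unit\) factors through~\(v\), so each
  \(K_i\otimes p\to p\) factors through \(V\otimes p\).

  Now let \(K\) be \(\kappa\)-compact, so that
  \(\Map(K,p)\simeq\varinjlim_i\Map(K,K_i\otimes p)\) in
  \(\Fun(\Delta^1,\Cat{S})\).
  For \(n\geq0\), the arrow \(S^{n-1}\to{*}\) is compact in
  \(\Fun(\Delta^1,\Cat{S})\), where \(S^{-1}=\emptyset\).
  Hence any commutative square from it to \(\Map(K,p)\) factors through some
  \(\Map(K,K_i\otimes p)\), and thus through \(\Map(K,V\otimes p)\).
  The latter is an equivalence, so the square has a diagonal filler.
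  By Whitehead's theorem, \(\Map(K,p)\) is an equivalence.
  As \(\kappa\)-compact objects detect equivalences, so is~\(p\).
\end{proof}

\begin{remark}
  Smallness also follows from the presentability of \(\cCAlg(\cat{C})\)
  \cite[Corollary~3.1.4]{Ell}.
  We have avoided that result, which is harder than what is needed here.
\end{remark}

By Example~\ref{dist}, Corollary~\ref{frame}, and Proposition~\ref{small},
we have a functor
\[
  {\cIdem}\colon\CAlg(\Cat{Pr})\to\Cat{Frm}.
\]

\subsection{Proofs of the theorems}\label{ss:proof}

Let \(F\) be the frame of opens of a locale.
By definition, \(\Shv(F)\subset\PShv(F)\) is the localization at the covering
sieves, which are the morphisms
\begin{equation}\label{e:cover}
  h_S\to h_{\bigvee S}\qquad(S\subset F).
\end{equation}
The sheafification functor~\(L\) preserves finite products
\cite[Lemma~6.2.2.7]{HTT}.
For a morphism \(\phi\colon F\to F'\) of frames, the inverse image functor
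\(\phi^*=\Shv(\phi)\) satisfies \(\phi^*Lh_U\simeq Lh_{\phi(U)}\).

\begin{theorem}\label{maps}
  For a frame~\(F\) and \(\cat{C}\in\CAlg(\Cat{Pr})\), the assignment
  \(G\mapsto\widetilde{G}\circ L\circ h\) defines an equivalence
  \[
    \Map_{\CAlg(\Cat{Pr})}(\Shv(F),\cat{C})
    \simeq
    \Map_{\Cat{Frm}}(F,\cIdem(\cat{C})).
  \]
\end{theorem}

\begin{proof}
  Put \(\cat{E}=\cCAlg(\cat{C})\).
  By Corollary~\ref{fox} and Proposition~\ref{lurie}\,\eqref{i:colim},
  \(G\mapsto\widetilde{G}\) identifies the left-hand side with the space of
  functors \(H\colon\Shv(F)\to\cat{E}\) preserving colimits and finite
  products.

  By the universal property of localization
  \cite[Proposition~5.5.4.20]{HTT}, \(H\mapsto f=HLh\) identifies
  colimit-preserving functors \(\Shv(F)\to\cat{E}\) with those functors
  \(f\colon F\to\cat{E}\) for which \(f_!\) inverts~\eqref{e:cover}.
  Here \(H\) is the restriction of~\(f_!\) to \(\Shv(F)\).

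  If \(H\) preserves finite products, then so does~\(f\).
  As every object of a poset is subterminal, a functor \(F\to\cat{E}\)
  preserving finite products is just a map \(F\to\Sub(\cat{E})\) preserving
  finite meets.
  Conversely, if \(f\) is such a map, then \(f_!\) preserves finite products
  by Lemma~\ref{sieve}, and hence so does its restriction~\(H\).

  The left-hand side is therefore the set of maps \(f\colon F\to\Sub(\cat{E})\)
  preserving finite meets for which \(f_!\) inverts~\eqref{e:cover}.
  By Lemma~\ref{sieve}, \(f_!\) sends~\eqref{e:cover} to the inequality
  \(\bigvee f(S)\leq f(\bigvee S)\).
  So the last condition says precisely that \(f\) preserves joins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let \(\eta_F\colon F\to\cIdem(\Shv(F))\) be the morphism of frames
  corresponding to the identity of \(\Shv(F)\) in Theorem~\ref{maps}, so that
  \(\eta_F(U)=\delta Lh_U\).
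  It is natural in~\(F\) because \(\phi^*Lh_U\simeq Lh_{\phi(U)}\); there are
  no higher coherences to check, as \(\Cat{Frm}\) is an ordinary category.
  The equivalence of Theorem~\ref{maps} is \(G\mapsto\cIdem(G)\circ\eta_F\).
  Hence \(\eta\) is the unit of an adjunction \({\Shv}\dashv{\cIdem}\)
  \cite[Proposition~5.2.2.8]{HTT}.
  The description by smashing colocalizations is Proposition~\ref{coloc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
  The \(\infty\)-category~\(\Cat{Sp}\) is an idempotent algebra
  in~\(\Cat{Pr}\) whose modules are the stable presentable
  \(\infty\)-categories \cite[Proposition~4.8.2.18]{HA}.
  So \(\Cat{Sp}\otimes\X\) is left adjoint to the inclusion
  \(\CAlg(\Cat{Pr}_{\st})\subset\CAlg(\Cat{Pr})\).
  By Theorem~\ref{main}, the functor
  \(\Shv(\X;\Cat{Sp})=\Cat{Sp}\otimes\Shv(\X)\) is then left adjoint to the
  restriction of \(\cIdem\), which is \(\Idem\) by Proposition~\ref{cofib}.
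\end{proof}

\end{document}
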